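# Loss due to a Local View in the Double Z-channel: A Proof by Counting

Claude

*Autonomous unpublished manuscript*

**Abstract**

Transmitters in a large wireless network must choose their codes from partial and mismatched knowledge of the channel gains. Aggarwal, Liu and Sabharwal showed that this has an unavoidable cost. In the three-user double Z-channel, no strategy based on 1.5 rounds of message passing attains the sum-capacity in every network state. In this paper, we prove their theorem by one counting argument: such a strategy would allow three bits per channel use to be recovered from two. No capacity theorem is needed.

The same argument shows that the loss is unbounded, in both the deterministic and the Gaussian model. A second count shows that 2.5 rounds suffice in the deterministic model, without computing the capacity region.

## I. Introduction

A node that learns about a network from its neighbors knows the nearby channel gains and little else. It must therefore use the same code in all network states that look alike from its position. The question is then *whether codes chosen in this way can be jointly optimal in every state.*

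Aggarwal, Liu and Sabharwal [1] call a strategy with this property *universally optimal*. Their key result [1, Theorem 10] is that the deterministic double Z-channel has no such strategy after 1.5 rounds of message passing, even if all nodes know the connectivity. Their proof derives the rate forced on each transmitter, identifies these rates with those of a particular distributed scheme, and then shows that this scheme is suboptimal.

The shortest earlier proof that we know is due to Aggarwal, Avestimehr and Sabharwal [2, Appendix A, case (f)]. It specializes the argument to unit gains. Written out, it compares four network states, forces the rates of the third, second and first transmitters in turn, and twice invokes the sum-rate bound of the two-user Z-channel. Quantitative and Gaussian versions appear in [3, Theorem 3 and Appendix A].

Our contribution lies in the proofs, and is summarized as follows.

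1) *Deterministic model, 1.5 rounds*: We prove [1, Theorem 10] using three states and one count. The successive forcing of rates and both appeals to the Z-channel bound are removed.
2) *Unbounded loss and Gaussian model*: The same count gives an unbounded loss. With Fano's inequality in place of the count, the proof covers the Gaussian model. These extensions are respectively sketched and stated in [1].
3) *Deterministic model, 2.5 rounds*: We reprove the matching positive result [1, Theorem 12] by the pigeonhole principle. The proof in [1] first finds the capacity region, through Han–Kobayashi coding, Fourier–Motzkin elimination and a converse. We need none of these.

Several ingredients come from earlier work. Testing a node against a state that it cannot distinguish from the true one is the idea of [1], and our states are essentially three of the four in [2]. Case (k) of the same appendix also exploits the optimum of a state with equal gains, for a different connectivity. Converse bounds that link several states through the local views also appear in [4]. Decoding one message and subtracting it to imitate another receiver is the classical strong interference argument [5]. A counting form of that step for two users appears, for example, in [6, Section 11.3].

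Section II sets up the problem, Section III proves the results, and Section IV concludes. One lemma, needed only for 2.5 rounds, is proved in the Appendix.

## II. Problem Formulation

We use the model of [1]. Logarithms are to base two.

### A. Channel Models

The double Z-channel has transmitters $\mathsf T_1,\mathsf T_2,\mathsf T_3$ and receivers $\mathsf D_1,\mathsf D_2,\mathsf D_3$. Its connectivity $\mathsf E_{3Z}$ consists of the three direct links and the cross links $\mathsf T_1\to\mathsf D_2$ and $\mathsf T_2\to\mathsf D_3$. A network state lists the five gains,
$$H=(H_{11},H_{12},H_{22},H_{23},H_{33}).$$
As in [1], a link may have gain zero in a given state, and it still carries the protocol messages.

*1) Deterministic Model:* The gains are integers $H_{kj}=n_{kj}\in\{0,\dots,q\}$, where $q\ge1$. Inputs and outputs lie in $\mathbb F_2^q$, and
$$
\begin{aligned}
Y_1&=\mathbf S^{q-n_{11}}X_1,\\
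Y_2&=\mathbf S^{q-n_{12}}X_1\oplus\mathbf S^{q-n_{22}}X_2,\\
Y_3&=\mathbf S^{q-n_{23}}X_2\oplus\mathbf S^{q-n_{33}}X_3,
\end{aligned}
$$
where $\mathbf S$ is the downward shift. Thus, a link of gain $L$ places the top $L$ bits of its input on the bottom $L$ levels of its output.

*2) Gaussian Model:* The gains are real numbers $H_{kj}\ge0$, and $Y_j=\sum_k\sqrt{H_{kj}}\,X_k+Z_j$. The inputs are complex with average power at most one. The noise is white complex Gaussian with unit variance.

### B. Per Node Local View

In each round of the protocol of [1], the transmitters pass what they know to the adjacent receivers, which then reply. A half round omits the reply. After $d.5$ rounds, a transmitter knows the links entering each receiver within distance $2d-1$ of it in the connectivity graph. A receiver knows the links entering each receiver within distance $2d$.

After 1.5 rounds, the views of the transmitters are therefore
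$$N_1=(H_{11},H_{12},H_{22}),\qquad N_2=(H_{12},H_{22},H_{23},H_{33}),\qquad N_3=(H_{23},H_{33}).$$
After 2.5 rounds, every node knows $H$, except that $\mathsf T_3$ does not know $H_{11}$.

All nodes also have side information $\mathsf{SI}$. This is either the connectivity $\mathsf E_{3Z}$ or only the number of users, $\{K=3\}$.

### C. Optimal Strategies

For each block length $n$, a *strategy* specifies a message set and an encoder for each transmitter, and a decoder for each receiver. Each choice depends only on the node's view and on $\mathsf{SI}$. Messages are independent and uniform. The average error probabilities must tend to zero as $n\to\infty$ in every state consistent with $\mathsf{SI}$.

A message set of size $M_k=M_k(n)$ has rate $R_k=\lim\frac1n\log M_k$. We write $R(H)$ for the sum-rate of the strategy in state $H$, and $C_{sum}(H)$ for the sum-capacity when all nodes know $H$.

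**Definition 1** (Universal Optimality [1])**.** *A strategy is universally optimal if $R(H)=C_{sum}(H)$ for every $H$. It is approximately universally optimal if $R(H)\ge C_{sum}(H)-\tau$ for every $H$, where $\tau$ does not depend on the gains or on $q$.*

## III. Three User Double Z-channel

### A. Deterministic Model: 1.5 Rounds

Fix $1\le L\le q$ and consider the following states.

| State | $H_{11}$ | $H_{12}$ | $H_{22}$ | $H_{23}$ | $H_{33}$ |
|---|---|---|---|---|---|
| $H_a$ | $L$ | $L$ | $L$ | $L$ | $L$ |
| $H_b$ | $L$ | $L$ | $L$ | $0$ | $0$ |
| $H_c$ | $0$ | $L$ | $L$ | $0$ | $0$ |

In state $H_b$, transmitter $\mathsf T_1$ has the same view as in $H_a$, and $\mathsf T_2$ has the same view as in $H_c$.

**Theorem 1** (Unavoidable Loss)**.** *With 1.5 rounds of message passing and $\mathsf{SI}=\mathsf E_{3Z}$, every strategy satisfies*
$$R(H_a)+R(H_c)\le 2L,\qquad\text{whereas}\qquad C_{sum}(H_a)+C_{sum}(H_c)\ge 3L. \tag{1}$$
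*Hence no universally optimal strategy exists with $\mathsf{SI}=\mathsf E_{3Z}$, and none exists with $\mathsf{SI}=\{K=3\}$.*

*Proof:* Uncoded transmission by users 1 and 3 alone achieves $2L$ in $H_a$, and by user 2 alone achieves $L$ in $H_c$. This gives the second inequality.

For the first, take independent uniform messages $m_1,m_2,m_3$ for the three codes used in $H_a$, and $m_2'$ for the code used by $\mathsf T_2$ in $H_c$. Let $x_1,x_2,x_3,x_2'\in\mathbb F_2^{nL}$ be the top $L$ levels of their codewords. In $H_b$, the first two transmitters use the codes of $x_1$ and $x_2'$. Set
$$u=x_1\oplus x_2',\qquad v=x_2\oplus x_3 .$$
The decoders of the strategy recover all four messages from $(u,v)$:

1) $u$ is the output at $\mathsf D_2$ in $H_b$, and yields $m_2'$.
2) $u\oplus x_2'=x_1$ is the output at $\mathsf D_1$ in $H_a$, and yields $m_1$.
3) $v$ is the output at $\mathsf D_3$ in $H_a$, and yields $m_3$.
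4) $v\oplus x_3\oplus x_1=x_1\oplus x_2$ is the output at $\mathsf D_2$ in $H_a$, and yields $m_2$.

This procedure fails with probability at most the sum $\epsilon_n$ of the four decoders' error probabilities, and $\epsilon_n\to0$. Each value of $(u,v)$ accounts for at most one correctly recovered quadruple, so
$$(1-\epsilon_n)\,M_1M_2M_3M_2'\le 2^{2nL}.$$
Thus $R(H_a)+R_2'\le 2L$, where $R_2'$ is the rate of $m_2'$. In $H_c$, receivers $\mathsf D_1$ and $\mathsf D_3$ hear nothing, so $R(H_c)=R_2'$. This proves (1).

Finally, a strategy for $\mathsf{SI}=\{K=3\}$, restricted to the connectivity $\mathsf E_{3Z}$, is a strategy for $\mathsf{SI}=\mathsf E_{3Z}$. ■

The case $L=1$ is already [1, Theorem 10] in full. The proof does not use the views of the receivers or of $\mathsf T_3$. The theorem therefore holds even if those four nodes are told the entire state.

### B. Gaussian Channel: 1.5 Rounds

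For $g>0$, define $H_a,H_b,H_c$ by the same table with $g$ in place of $L$, and put $L=\log(1+g)$.

**Theorem 2** (Unavoidable Loss, Gaussian Model)**.** *With 1.5 rounds of message passing and either choice of $\mathsf{SI}$, every strategy satisfies*
$$R(H_a)+R(H_c)\le 2L+2,\qquad\text{whereas}\qquad C_{sum}(H_a)+C_{sum}(H_c)\ge 3L. \tag{2}$$

*Proof:* The second inequality follows as before, since an interference-free link has capacity $L$.

For the first, choose the four messages as in Theorem 1, with codewords $x_1,x_2,x_3,x_2'\in\mathbb C^n$. With independent noise vectors $z$ and $z'$, set
$$u=\sqrt g\,(x_1+x_2')+z,\qquad v=\sqrt g\,(x_2+x_3)+z'.$$
Apply the same four decoders, in the same order, to
$$u,\qquad u-\sqrt g\,x_2',\qquad v,\qquad v-\sqrt g\,x_3+\sqrt g\,x_1.$$
Jointly with the message to be decoded, each word has the law of the corresponding channel output. By the union bound, all four messages are recovered except with probability $\epsilon_n\to0$.

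The codewords are independent, so the entries of $u$, and those of $v$, have average variance at most $1+2g$. Fano's inequality and the Gaussian maximum entropy bound [7] give
$$(1-\epsilon_n)\log(M_1M_2M_3M_2')-1\le h(u)+h(v)-h(z)-h(z')\le 2n\log(1+2g).$$
Here $\log(1+2g)\le L+1$. In $H_c$, receivers $\mathsf D_1$ and $\mathsf D_3$ hear only noise, so again $R(H_c)=R_2'$, and (2) follows. ■

**Corollary 1** (Unbounded Loss)**.** *In neither model is there an approximately universally optimal strategy with 1.5 rounds. More generally, a guarantee $R(H)\ge\alpha\,C_{sum}(H)-\tau$ for all $H$, with constants $\alpha\ge0$ and $\tau$, requires $\alpha\le2/3$.*

*Proof:* Adding the guarantees for $H_a$ and $H_c$ and using (1) or (2) gives $3\alpha L-2\tau\le2L+2$. Let $L\to\infty$. ■

The largest such $\alpha$ is the normalized sum-capacity studied in [3].

### C. Deterministic Model: 2.5 Rounds

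With one more round, only $\mathsf T_3$ lacks information. As observed in [1], it is then enough to show that some optimal scheme lets $\mathsf T_3$ send at full rate. We obtain such a scheme by modifying an arbitrary optimal one.

**Lemma 1** (Uncoded Third User)**.** *Fix a state and a block length $n$, and let $Q=2^{n\,n_{33}}$. Suppose that a code has message sets of sizes $M_1,M_2,M_3$ and error probabilities $\lambda_1,\lambda_2,\lambda_3$, with $\lambda_3\le1/4$. Then there is a code with message sets of sizes*
$$M_1,\qquad\left\lceil \frac{M_2M_3}{4Q}\right\rceil,\qquad Q$$
*and error probabilities at most $\lambda_1,\,2\lambda_2,\,0$, in which $\mathsf T_3$ sends uncoded bits on its top $n_{33}$ levels and zeros below.*

*Proof:* See the Appendix. ■

**Theorem 3** (Universal Optimality with 2.5 Rounds)**.** *In the deterministic model, a universally optimal strategy exists with 2.5 rounds of message passing and $\mathsf{SI}=\{K=3\}$.*

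*Proof:* First consider the connectivity $\mathsf E_{3Z}$. For each state $H$, fix in advance a sequence of codes with vanishing error probabilities and sum-rate $C_{sum}(H)$. One exists by compactness of the capacity region and the usual diagonal argument.

Apply Lemma 1 for all large $n$. The errors still vanish, and the product of the three sizes falls by a factor of at most four. The sum-rate thus remains $C_{sum}(H)$. The encoder of $\mathsf T_3$ now depends only on $n_{33}$, which it knows. All other nodes know $H$ and use the codes fixed for it.

Now consider any connectivity with three users. Its graph is bipartite with six nodes, so every receiver learns its whole connected component. So does every transmitter, unless some receiver is at distance five from it. In that case the graph is a path on six nodes. Up to relabeling, the connectivity is then $\mathsf E_{3Z}$ and the transmitter is $\mathsf T_3$. It can recognize this case, because it has heard of a transmitter whose direct link it does not know.

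In every other connectivity, the nodes of each component know that component completely and use an optimal code fixed in advance for it. The sum-capacities of the components add. ■

## IV. Conclusions

The loss caused by a local view in the double Z-channel follows from a single count, in which four messages drawn from two network states are recovered from two received words. A second count shows that one more round removes the loss in the deterministic model. Neither argument needs the capacity region. We have not revisited the four-bit Gaussian guarantee for 2.5 rounds or the $K$-user results of [1].

## Appendix
## Proof of Lemma 1

Split the output block at $\mathsf D_3$ into its upper $q-n_{33}$ levels and its lower $n_{33}$ levels. Only $\mathsf T_2$ reaches the upper levels, so the output has the form
$$\big(\,t(m_2),\ b(m_2)\oplus w(m_3)\,\big),$$
where $w(m_3)$ consists of the top $n_{33}$ levels of the codeword of $\mathsf T_3$. The second coordinate takes at most $Q$ values. Let $d_3$ be the decoder of $\mathsf D_3$.

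Call $m_2$ *safe* if the error probability at $\mathsf D_2$ given $m_2$ is at most $2\lambda_2$. This property does not involve $m_3$. By Markov's inequality, at least half of the messages $m_2$ are safe.

Call a pair $(m_2,m_3)$ *good* if $m_2$ is safe and $d_3$ returns $m_3$ when this pair is sent. There are at least $(\frac12-\lambda_3)M_2M_3\ge M_2M_3/4$ good pairs. By the pigeonhole principle, we can choose $\lceil M_2M_3/(4Q)\rceil$ good pairs with a common value $s$ of $b(m_2)\oplus w(m_3)$. Each chosen pair satisfies
$$m_3=d_3\big(t(m_2),s\big),\qquad b(m_2)=s\oplus w\big(d_3(t(m_2),s)\big). \tag{3}$$
By the first identity, the chosen pairs have distinct first coordinates. Let $W$ be the set of these first coordinates. By the second identity, $t(m_2)$ determines $b(m_2)$ for $m_2\in W$.

Keep the code of $\mathsf T_1$, restrict the code of $\mathsf T_2$ to $W$, and let $\mathsf T_3$ send uncoded. The three receivers decode as follows.

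1) $\mathsf D_1$ is unaffected, and has error probability $\lambda_1$.
2) $\mathsf D_2$ keeps its decoder. Every message in $W$ is safe, so its error probability is at most $2\lambda_2$.
3) $\mathsf D_3$ reads $t(m_2)$, computes $b(m_2)$ from (3), and subtracts it from the lower levels. This leaves the bits of $\mathsf T_3$ without error. ■
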